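\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[On mutations of splitting resolutions]{On mutations of splitting noncommutative resolutions of toric threefolds}
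\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noncommutative crepant resolutions of three-dimensional Gorenstein toric singularities which are splitting, that is, given by sums of modules of rank one. We prove that any two of them are connected by Iyama--Wemyss mutations through splitting resolutions. This extends a theorem of Y.\,Nakajima from reflexive polygons to all lattice polygons. Moreover, no common summand of the two resolutions has to be mutated. For the proof we show that a reduced plabic graph on a punctured surface is determined, up to moves, by the homotopy classes of its zigzag paths. We give an application to dimer quivers, and an example showing that the main theorem fails for the cone over a cubic surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the set of all noncommutative crepant resolutions of a given threefold singularity. We work over $\C$. Let $R$ be a complete local normal Gorenstein ring of dimension three. Following Michel Van den Bergh \cite{VdB}, we call a reflexive $R$-module $M$ an \emph{NCCR module} if $\End_R(M)$ is Cohen--Macaulay and has finite global dimension. We always assume that the indecomposable summands of $M$ are pairwise non-isomorphic. If they all have rank one, $M$ is called \emph{splitting}. We consider three questions.

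\medskip
\textbf{Question 1.} Can one pass from any NCCR module to any other one by replacing one summand at a time?

\textbf{Question 2.} If both modules are splitting, can this be done through splitting modules?

\textbf{Question 3.} Can the common summands of the two modules be left untouched?

\medskip
The replacement of one summand is the \emph{mutation} of Osamu Iyama and Michael Wemyss \cite{IW}. It is the noncommutative counterpart of a flop, so Question~1 is modelled on the fact that crepant resolutions of a threefold are connected by flops. For anticanonical cones over del Pezzo surfaces it was recently answered in the affirmative by Anya Nordskova and Van den Bergh \cite{NV}, see also Pierrick Bousseau's work \cite{Bou} on geometric helices.

Splitting modules are especially important for toric singularities. A three-dimensional Gorenstein toric singularity is defined by a lattice polygon~$P$, and its splitting NCCR modules are exactly those which come from consistent dimer models with polygon $P$, see \cite{Br,IU2,Bo1}. In this setting Question~2 takes the following form.

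\begin{problem}[See \cite{Bo1,Na}]
\label{problem}
Let $R$ be a three-dimensional Gorenstein toric singularity. Are all splitting NCCR modules connected by mutations through splitting modules? Is the same true within the set of splitting NCCR modules that have $R$ as a summand?
\end{problem}

For the sixteen reflexive polygons, Raf Bocklandt \cite{Bo1} showed that the corresponding algebras are related by mutations, and Yusuke Nakajima \cite{Na} solved Problem~\ref{problem}. Toric singularities with class group of rank one were treated by Ryu Tomonaga \cite{To}.

For an arbitrary polygon it is known that any two consistent dimer models are related, as graphs on the torus, by local moves. This is due to Alexander Goncharov and Richard Kenyon \cite{GK}, see also the paper \cite{GG} by Pavel Galashin and Terrence George. The transformations induced by closed sequences of moves were determined by George and Giovanni Inchiostro \cite{GI}. These results are the closest to ours. Note, however, that a graph defines the module only up to a twist by $\Cl(R)$, and that in these works a move may be made at any face. So they do not allow one to keep a prescribed summand.

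We solve Problem~\ref{problem} for all polygons and also answer Question~3.

\begin{introthm}[Theorem~\ref{thm_main}]
\label{intro1}
Let $R$ be a three-dimensional Gorenstein toric singularity and let $M,M'$ be splitting NCCR modules. Then there is a sequence of mutations leading from $M$ to $M'$ in which every module is splitting and contains every common indecomposable summand of $M$ and $M'$.
\end{introthm}

We make no claim about NCCR modules having summands of higher rank. Theorem~\ref{intro1} can be viewed as a doubly periodic analogue of the theorem of Suho Oh and David Speyer \cite{OS} on links in the complex of weakly separated collections.

Summands of the module correspond to faces of the dimer model. To protect a summand we put a puncture in its face. This leads to a question about bicoloured (\emph{plabic}) graphs on punctured surfaces, which we answer in any genus.

\begin{introthm}[Theorem~\ref{thm_surface}]
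\label{intro2}
Two reduced plabic graphs on a punctured oriented surface are related by local moves if and only if their zigzag paths have the same free homotopy classes, counted with multiplicities.
\end{introthm}

The corresponding statement for a disc is due to Alexander Postnikov \cite{Po} and Dylan Thurston \cite{Th}, and our proof relies on it. Graphs whose zigzag paths encircle the punctures were studied by Goncharov \cite{Go}.

To apply Theorem~\ref{intro2} one needs the homotopy classes of the zigzag paths, while the modules a priori record only intersection numbers. On a torus with several punctures the latter carry less information. We show in Proposition~\ref{prop_homotopy} that for consistent dimer models they suffice.

\medskip
Here is an application to cluster theory.

\begin{introthm}[Proposition~\ref{prop_quiver}]
\label{intro3}
Let $P$ be a lattice polygon of lattice width at least two. Take the quiver of any consistent dimer model with polygon $P$, cancel its $2$-cycles and delete any one vertex. The mutation class of the resulting quiver depends only on $P$.
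\end{introthm}

\medskip
Sections~\ref{sec_modules} and~\ref{sec_graphs} collect known facts about mutations, plabic graphs and dimer models. The new material starts in Section~\ref{sec_surface}, where we prove Theorem~\ref{intro2}. The strategy of cutting the surface and using the theorem for a disc goes back to \cite{GK} and \cite{GG}. Ordering arcs by their itineraries is a classical device in the study of curves on surfaces, see \cite{CL}. In Section~\ref{sec_main} we prove Theorem~\ref{intro1}. There we use a periodic version of the plabic tilings of Oh, Postnikov and Speyer \cite{OPS}; similar embeddings of dimer quivers appear in \cite{Bo1}. Section~\ref{sec_quivers} contains the proof of Theorem~\ref{intro3}. In Section~\ref{sec_cubic} we show that Question~2 has a negative answer for a non-toric singularity.

\section{Splitting modules and their mutations}
\label{sec_modules}

\subsection{Toric singularities}
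Let $P\subset\R^2$ be a convex lattice polygon with vertices $v_1,\ldots,v_r$, listed counterclockwise. Indices are taken modulo $r$. Put $e_i=v_{i+1}-v_i$ and let $\ell_i$ be the lattice length of $e_i$. The cone over $P\times\{1\}$ defines an affine toric threefold. By the \emph{toric singularity of $P$} we mean its completed local ring $R$ at the fixed point.

The group $\Cl(R)$ is the quotient of the group $\Z^r$ of invariant divisors by the integral affine functions of $v_1,\ldots,v_r$. Passing from $(b_i)$ to $(b_{i+1}-b_i)$, we get
\begin{equation}
\label{eq_cl}
\Cl(R)=A/\lambda(\Z^2),\qquad A=\Bigl\{x\in\Z^r\Bigm|\sum x_i=0\Bigr\},\qquad \lambda(\gamma)_i=\det(e_i,\gamma).
\end{equation}
The reflexive module of rank one with the class of $x\in A$ is denoted by $R[x]$. The standard basis of $\Z^r$ is denoted by $\eps_1,\ldots,\eps_r$.

\subsection{Mutations}
In this subsection $R$ need not be toric. Let $M=N\oplus X$ be an NCCR module, where $X$ is indecomposable, and let $N_0\to X$ be a minimal right $\add N$-approximation. The \emph{mutation} of $M$ at $X$ is the module $N\oplus\ker(N_0\to X)$, see \cite[Section~6]{IW}.

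We will use the following theorem, see \cite[Section 8]{IR} and \cite[Section 4]{IW}: if $M$ and $M'$ are NCCR modules, then $\Hom_R(M,M')$ is a tilting $\End_R(M)$-module of projective dimension at most one.

\begin{lemma}
\label{lemma_exchange}
Suppose $N\oplus X$ and $N\oplus Y$ are NCCR modules, where $X$ and $Y$ are indecomposable and non-isomorphic. Then each of them is a mutation of the other.
\end{lemma}
\begin{proof}
Put $M=N\oplus X$, $\Lambda=\End_R(M)$ and $F=\Hom_R(M,-)$. The functor $F$ is fully faithful on reflexive modules, so $FY$ is not projective. Let
$$0\to P_1\to P_0\to FY\to 0$$
be its minimal projective resolution. Since $\Ext^1_\Lambda(FY,FN)=0$, any map $P_1\to FN$ extends to $P_0$. By minimality $P_1$ has no summands in $\add FN$, hence $P_1=(FX)^m$.

Since $\Ext^1_\Lambda(FY,FY)=0$, any map $P_1\to FY$ extends to $P_0$ and therefore lands in $\rad FY$. Thus $P_0$ and $P_1$ have no common summands, and $P_0=FN_0$ with $N_0\in\add N$. The summands of a tilting module generate the Grothendieck group of projective modules, so $m=1$. We obtain a minimal right $\add N$-approximation $N_0\to Y$ with kernel $X$. The roles of $X$ and $Y$ can be interchanged.
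\end{proof}

\begin{lemma}
\label{lemma_generate}
If a splitting NCCR module $M$ has $R$ as a summand, then the classes of its summands generate $\Cl(R)$.
\end{lemma}
\begin{proof}
Let $I$ be reflexive of rank one. Take a finite projective resolution of $\Hom_R(M,I)$ over $\End_R(M)$ and multiply it by the idempotent of the summand $R$. This gives a finite resolution of $I$ by modules from $\add M$. Now take divisor classes.
\end{proof}

Finally, twisting by an element of $\Cl(R)$ does not change the endomorphism algebra. Hence $\Cl(R)$ acts on the set of splitting NCCR modules.

\section{Plabic graphs and dimer models}
\label{sec_graphs}

\subsection{Reduced graphs and moves}
Let $F$ be an oriented surface which is either a closed disc, or has no boundary and has the plane as its universal cover. A \emph{plabic graph} on $F$ is a finite embedded graph whose internal vertices have degree at least two and are coloured black or white. Adjacent vertices may have the same colour. In the case of a disc there are also uncoloured boundary vertices, each joined to an internal vertex by a single edge, its \emph{leg}.

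A \emph{zigzag} is a maximal oriented path which makes the sharpest right turn at each black vertex and the sharpest left turn at each white vertex. Every oriented edge lies on exactly one zigzag. In a disc, the zigzag starting at a boundary vertex $y$ ends at a boundary vertex $\pi(y)$. We call $\pi$ the \emph{permutation} of the graph.

\begin{definition}
A plabic graph is \emph{reduced} if its preimage in the universal cover of $F$ has the following properties:
\begin{enumerate}
\item[(R1)] no zigzag is closed;
\item[(R2)] no zigzag passes an edge twice;
\item[(R3)] no two different zigzags pass two different common edges in the same order.
\end{enumerate}
\end{definition}

\begin{definition}
The following operations and their inverses, performed inside an embedded disc in $F$, are called \emph{moves}:
\begin{enumerate}
\item[(M1)] changing the colours of all vertices of a square face whose four vertices are trivalent and have alternating colours;
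\item[(M2)] contracting an edge between two different vertices of the same colour;
\item[(M3)] inserting a vertex of degree two into an edge.
\end{enumerate}
Two plabic graphs are \emph{equivalent} if they are related by moves and isotopies of $F$ (fixing the boundary).
\end{definition}

A move does not change the way in which zigzags connect the boundary points of the disc where it is made. So it preserves the homotopy classes of zigzags.

Any plabic graph can be made bipartite by (M3), and this does not affect (R1)--(R3). In a bipartite graph one can push each zigzag off the vertices, into the corners along which it turns. The curves obtained in this way cross transversally at the midpoints of the internal edges, and have no other interior intersections.

\subsection{Graphs in a disc}
The next theorem is due to Postnikov \cite[Sections 13 and 14]{Po} and, in the language of triple crossing diagrams, to Thurston \cite{Th}. A detailed account is in \cite{FWZ}. For bipartite graphs, (R1)--(R3) is Postnikov's criterion of reducedness. Fixed points of $\pi$ do not occur, because we do not allow internal leaves.

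\begin{theorem}
\label{thm_disc}
For plabic graphs in a disc the following holds.
\begin{enumerate}
\item Moves take reduced graphs to reduced graphs.
\item Any permutation without fixed points is the permutation of a reduced graph.
\item Two reduced graphs with the same permutation are equivalent.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lemma_invariance}
On any $F$, moves take reduced graphs to reduced graphs.
\end{lemma}
\begin{proof}
A violation of (R1)--(R3) for the new graph involves only finite pieces of zigzags in the universal cover. Choose a disc $B$ containing these pieces, whose boundary is transverse to the graph and avoids the lifts of the disc where the move is made. The part of the old graph in $B$ is reduced. The part of the new graph is obtained from it by finitely many moves, and we get a contradiction with Theorem~\ref{thm_disc}(1).
\end{proof}

We say that the \emph{chords} starting at $y$ and $y'$ \emph{cross} if the four points $y,y',\pi(y),\pi(y')$ are distinct and the pair $\{y,\pi(y)\}$ separates the pair $\{y',\pi(y')\}$ on the boundary circle. In this case the two zigzags have a common internal edge. We need the following form of the standard bridge decomposition.

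\begin{lemma}
\label{lemma_bridge}
Let $G$ be a reduced graph in a disc and let $y,y'$ be neighbouring boundary vertices.
\begin{enumerate}
\item If $\pi(y)=y'$, then $G$ is equivalent to a graph in which the legs of $y$ and $y'$ end at the same vertex, of degree two or three.
\item If the chords starting at $y$ and $y'$ cross, then $G$ is equivalent to a graph with a \emph{bridge} at $y,y'$. This means that the two legs end at trivalent vertices of opposite colours, joined by an edge which bounds a face together with the legs. The zigzags starting at $y$ and $y'$ pass this edge, and the zigzags ending there do not.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm_disc}(3) it suffices to construct a reduced graph of the required shape with permutation $\pi$. Note that a leg is the first edge of one zigzag and the last edge of another one, so it never takes part in a violation of (R3).

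(1) If also $\pi(y')=y$, take a reduced graph for the restriction of $\pi$ to the other boundary vertices, and join $y$ to $y'$ through a new vertex of degree two. Otherwise merge $y$ and $y'$ into one point $*$, and put $\pi'(*)=\pi(y')$ and $\pi'(\pi^{-1}(y))=*$, leaving the other values unchanged. Then $\pi'$ has no fixed points. Take a reduced graph for $\pi'$ and turn $*$ into a trivalent vertex with two legs, coloured so that the zigzag from $y$ goes to $y'$. All new edges are legs, and the result is reduced.

(2) Let $\pi'$ be obtained from $\pi$ by exchanging the values at $y$ and $y'$. It has no fixed points. Let $G'$ be a reduced bipartite graph for $\pi'$, and let $\alpha,\beta$ be its zigzags from $y$ to $\pi(y')$ and from $y'$ to $\pi(y)$, drawn as curves. We claim that they are disjoint.

Their chords do not cross, so otherwise they meet at points $q_1,\ldots,q_k$ with $k\ge2$, listed along $\alpha$. By (R3), $\beta$ visits these points in the opposite order. Follow $\alpha$ up to $q_1$ and then $\beta$; also follow $\beta$ up to $q_k$ and then $\alpha$. We get disjoint paths from $y$ to $\pi(y)$ and from $y'$ to $\pi(y')$, which is impossible.

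Now add a bridge to $G'$ at $y,y'$. The new graph has permutation $\pi$. The bridge is the only common edge of the two zigzags passing it, so the new graph is reduced.
\end{proof}

\subsection{Dimer models}
Let $\T=\R^2/\Z^2$. We denote the preimage in $\R^2$ of a graph $\Gamma\subset\T$ by $\widetilde\Gamma$.

\begin{definition}
A reduced plabic graph $\Gamma$ on $\T$ is \emph{consistent with polygon~$P$} if its faces are discs, it has exactly $\ell_i$ zigzags of homology class $e_i/\ell_i$ for each $i$, and it has no other zigzags. These $\ell_i$ zigzags and their lifts are said to be of \emph{type}~$i$.
\end{definition}

Consistent bipartite graphs are the consistent dimer models of \cite{IU1}. By Lemma~\ref{lemma_invariance}, moves preserve consistency and the polygon.

A \emph{labelling} of $\Gamma$ is a map $x$ from the set of faces of $\widetilde\Gamma$ to $A$ such that $x_i$ increases by one whenever we cross a zigzag of type $i$ from its right to its left. Each edge carries two zigzags with opposite directions, so labellings exist. A labelling is determined by its value at one face, which can be arbitrary. For $\gamma\in\Z^2$ we have
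\begin{equation}
\label{eq_period}
x(g+\gamma)=x(g)+\lambda(\gamma).
\end{equation}
Hence by \eqref{eq_cl} every face $g$ of $\Gamma$ gets a \emph{class} in $\Cl(R)$, and we can put
$$M(\Gamma,x)=\bigoplus_{g}R[x(g)],$$
the sum being taken over the faces of $\Gamma$. By the type of a corner at a vertex we mean the type of the zigzag turning along it.

\begin{theorem}
\label{thm_dimer}
Let $R$ be the toric singularity of $P$.
\begin{enumerate}
\item \textup{(\cite{Br,IU2})} If $\Gamma$ is consistent with polygon $P$, then $M(\Gamma,x)$ is a splitting NCCR module. In particular, different faces have different classes.
\item \textup{(\cite{Bo1,Bo2}, see also \cite{Na})} Any splitting NCCR module is isomorphic to $M(\Gamma,x)$ for some bipartite $\Gamma$, consistent with polygon $P$, all of whose vertices have degree at least three.
\item \textup{(\cite{Gu,IU1})} For $\Gamma$ as in \textup{(2)}, the corners at any vertex have pairwise different types, and their counterclockwise order agrees with the cyclic order of the types.
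\end{enumerate}
\end{theorem}

\begin{remark}
In the references, the divisor $(b_i)$ attached to a face is obtained by intersecting a path to this face with the perfect matchings $\Pi_i$ at the vertices of $P$. This agrees with our description, because the cycle $\Pi_{i+1}-\Pi_i$ is the sum of the zigzags of type $i$, up to a common sign. The sign is immaterial, since changing it replaces a module by its dual. For graphs which are not bipartite, (1) follows by applying (M3).
\end{remark}

\begin{lemma}
\label{lemma_move}
Let $\Gamma'$ be obtained by a move from a consistent labelled graph $(\Gamma,x)$. Then $\Gamma'$ has a labelling $x'$ for which every face, except for the square in the case of \textup{(M1)}, keeps its class. The module $M(\Gamma',x')$ is either isomorphic to $M(\Gamma,x)$ or is its mutation at the summand of the square.
\end{lemma}
\begin{proof}
Make the move in a small disc. The complement of this disc is connected and meets all faces other than the square. In this complement the zigzags and their types do not change. This gives the first claim. The second one follows from Theorem~\ref{thm_dimer}(1) and Lemma~\ref{lemma_exchange}.
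\end{proof}

\section{Reduced graphs with homotopic zigzags are equivalent}
\label{sec_surface}

In this section $F$ is a closed connected oriented surface with a finite non-empty set of points removed (at least two points in the case of the sphere).

\begin{theorem}
\label{thm_surface}
Two reduced plabic graphs on $F$ are equivalent if and only if their zigzags define the same multiset of free homotopy classes of oriented loops in $F$.
\end{theorem}

The condition is clearly necessary. To prove that it is sufficient, we bring any reduced graph to a normal form.

\subsection{Cutting the surface}
Fix disjoint arcs with ends at the punctures which cut $F$ into one polygon $D$ with its vertices removed. The sides of $D$ are glued in pairs $\sigma\leftrightarrow\bar\sigma$. The group $\pi_1(F)$ is generated by the sides with the only relations $\bar\sigma=\sigma^{-1}$, a loop being represented by the list of sides through which it enters $D$. The universal cover of $F$ is tiled by copies of $D$, and the dual graph of this tiling is a tree.

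Let $\Gamma$ be a reduced graph on $F$. Using isotopies and (M3), we always assume that its vertices are off the arcs, and that each edge meets their union at most once and transversally. Cutting along the arcs gives a plabic graph $\Gamma_D$ in a disc. It is the part of the lifted graph lying in one tile, so it is reduced. Moves of $\Gamma_D$ are moves of $\Gamma$.

Let $Y$ be the set of boundary vertices of $\Gamma_D$ and let $\pi$ be its permutation. Denote by $\bar y$ the point glued to $y$, and put
$$u(y)=\overline{\pi(y)}.$$
A zigzag entering $D$ at $y$ enters it next time at $u(y)$. So the zigzags of $\Gamma$ correspond to the cycles of $u$.

\begin{lemma}
\label{lemma_push}
Let $y,y'\in Y$ be neighbours on the same side of $D$.
\begin{enumerate}
\item If $\pi(y)=y'$, then $\Gamma$ is equivalent to a graph with smaller $|Y|$.
\item If the chords starting at $y,y'$ cross, then $\Gamma$ is equivalent to a graph with the same set $Y$ and with $u$ replaced by $sus$, where $s$ is the transposition of $y$ and $y'$.
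\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma_bridge} to $\Gamma_D$. The boundary segment between $y$ and $y'$ contains no puncture, so an isotopy of $F$ can push the common vertex, or the bridge, across this segment. In case (1), two intersection points with the arc are replaced by at most one. In case (2), the two zigzags which pass the bridge exchange the points where they cross the arc. The two zigzags crossing it at these points in the opposite direction keep their positions.
\end{proof}

\subsection{Taut graphs}
Let us call $\Gamma$ \emph{taut} if $|Y|$ is the smallest possible in the equivalence class of $\Gamma$.

\begin{lemma}
\label{lemma_taut}
If $\Gamma$ is taut, then $y$ and $\pi(y)$ lie on different sides of $D$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Assume the contrary. Among all taut graphs equivalent to $\Gamma$ and all points $y$ such that $y$ and $z=\pi(y)$ lie on one side $\sigma$, choose an example with the least number of points of $\sigma$ between $y$ and $z$. This number is positive by Lemma~\ref{lemma_push}(1).

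Let $y'$ be the neighbour of $y$ in the direction of $z$. By minimality, $\pi(y')$ does not belong to the segment $[y,z]\subset\sigma$. So the chords starting at $y$ and $y'$ cross, and Lemma~\ref{lemma_push}(2) gives a new taut graph. Since $\bar z\notin\sigma$, we have $sus(y')=s(\bar z)=\bar z$. Thus the new graph has a chord from $y'$ to $z$, contrary to minimality.
\end{proof}

Consequently, in a taut graph every zigzag is represented by a cyclically reduced word in the sides. Such a word is determined, up to rotation, by the free homotopy class of the zigzag.

For $y\in Y$ define the \emph{itinerary} $I(y)=(\sigma_0,\sigma_1,\ldots)$, where $\sigma_n$ is the side containing $u^n(y)$. It is a periodic sequence, obtained by reading the cyclic word of a zigzag from some position. Hence for taut graphs
\begin{equation}
\label{eq_count}
\parbox{0.8\textwidth}{the number of points with a given itinerary depends only on the multiset of homotopy classes of the zigzags.}
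\end{equation}

We order the points on each side counterclockwise. Itineraries with the same $\sigma_0$ are ordered lexicographically, as follows. Let $n\ge1$ be the first index where $I=(\sigma_j)$ and $I'=(\sigma'_j)$ differ. We write $I\prec I'$ if, going counterclockwise from $\sigma_{n-1}$, we meet $\bar\sigma'_n$ before $\bar\sigma_n$.

Let $y<y'$ lie on one side. Their chords do not cross exactly when $\pi(y')$ comes before $\pi(y)$, counting counterclockwise from this side. The gluing of sides reverses the order of points. Therefore:
\begin{enumerate}
\item[(a)] if the chords do not cross, then either $u(y)<u(y')$ on a common side, or the itineraries differ at $n=1$ and $I(y)\prec I(y')$;
\item[(b)] if the chords cross, then either $u(y)>u(y')$ on a common side, or the itineraries differ at $n=1$ and $I(y)\succ I(y')$.
\end{enumerate}

\begin{lemma}
\label{lemma_inversion}
Let $\Gamma$ be taut. If $y<y'$ lie on one side and their chords cross, then $I(y)\succ I(y')$.
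\end{lemma}
\begin{proof}
Lift the two zigzags so that they enter the same tile at $y$ and $y'$. They have a common edge inside this tile. As long as the itineraries agree, the lifts go on entering common tiles through common sides. These tiles are pairwise different, because the words are reduced. By (R3), the two chords cannot cross in any later tile.

Apply (b) once and then (a) repeatedly. We obtain that either $I(y)\succ I(y')$, or $u^n(y)>u^n(y')$ for all $n\ge1$. The latter is impossible, since $u$ has finite order.
\end{proof}

\subsection{Sorted graphs}
We call a taut graph \emph{sorted} if no two chords starting on the same side cross.

\begin{lemma}
\label{lemma_sorted}
Any reduced graph is equivalent to a sorted one.
\end{lemma}
\begin{proof}
Among the taut graphs in the equivalence class, choose one with the least number of \emph{inversions}, that is, pairs $y<y'$ on a common side with $I(y)\succ I(y')$. Suppose it is not sorted. Then $\pi$ is not order-reversing on some side, so there are neighbours $y<y'$ on this side whose chords cross. They form an inversion by Lemma~\ref{lemma_inversion}.

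Apply Lemma~\ref{lemma_push}(2). The transposition $s$ preserves each side. Hence passing from $u$ to $sus$ exchanges the itineraries of $y$ and $y'$ and preserves all the others. The number of inversions drops by one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_surface}]
Let $\Gamma$ be sorted, and denote by $Y_I$ the set of points with itinerary $I$. By (a), $y<y'$ implies $I(y)\preceq I(y')$. So the points of each side are divided into consecutive blocks $Y_I$, arranged in the order $\prec$. The sizes of the blocks are known by \eqref{eq_count}.

Let $I^+$ be obtained from $I$ by deleting the first term. A periodic sequence $I$ is determined by $I^+$, so $u$ maps $Y_I$ bijectively onto $Y_{I^+}$. By (a) this bijection is increasing. Thus the numbers of points on the sides and the permutation $u$, and with it $\pi$, are determined by the homotopy classes of the zigzags.

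Now let $\Gamma$ and $\Gamma'$ have the same homotopy classes of zigzags. By Lemma~\ref{lemma_sorted} we may assume that both are sorted. After an isotopy preserving the arcs, they meet the arcs at the same points. Then $\Gamma_D$ and $\Gamma'_D$ are reduced graphs with the same permutation, and Theorem~\ref{thm_disc}(3) finishes the proof.
\end{proof}

\section{Splitting resolutions are connected by mutations}
\label{sec_main}

\subsection{Straightening a dimer model}
Let $(\Gamma,x)$ be as in Theorem~\ref{thm_dimer}(2). Consider the cell decomposition of $\T$ dual to $\Gamma$. It has one vertex $p_g$ in each face $g$, and one $2$-cell around each vertex of $\Gamma$.

A zigzag turning at a white vertex has its corner on the left, and at a black vertex on the right. Crossing the edge between two neighbouring corners means crossing the two zigzags that turn there. Hence the faces around a vertex of $\widetilde\Gamma$ have labels
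\begin{equation}
\label{eq_around}
w+\eps_j\quad\text{(white vertex)},\qquad w-\eps_j\quad\text{(black vertex)},
\end{equation}
where $j$ is the type of the corner and $w\in\Z^r$ depends only on the vertex.

Let $\Xi$ be the space of tuples $\xi=(\xi_1,\ldots,\xi_r)$ of distinct points of the unit circle in counterclockwise cyclic order. It is path connected. We regard $\xi$ as the linear map $\Z^r\to\R^2$ with $\eps_j\mapsto\xi_j$. Let $L_\xi$ be the linear endomorphism of $\R^2$ extending $\xi\circ\lambda$.

Define $\varphi_\xi\colon\R^2\to\R^2$ on the lifted dual decomposition as follows. Put
$$\varphi_\xi(p_g)=\xi(x(g)),$$
send the centre of each $1$-cell and $2$-cell to the barycentre of the images of its vertices, and extend linearly over the barycentric subdivision. By \eqref{eq_period},
\begin{equation}
\label{eq_equivariant}
\varphi_\xi(z+\gamma)=\varphi_\xi(z)+L_\xi(\gamma)\qquad\text{for }\gamma\in\Z^2.
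\end{equation}

\begin{lemma}
\label{lemma_homeo}
For all $\xi\in\Xi$ we have $\det L_\xi>0$, and $\varphi_\xi$ is an orientation-preserving homeomorphism.
\end{lemma}
\begin{proof}
Let $J$ be the set of types of the corners at some vertex, so that $|J|\ge3$. By \eqref{eq_around} and Theorem~\ref{thm_dimer}(3), the corresponding $2$-cell is mapped homeomorphically onto the convex polygon
$$\xi(w)\pm\mathrm{conv}\{\xi_j\mid j\in J\}.$$
The orientation is preserved for both signs, since $-1$ is a rotation.

By \eqref{eq_equivariant} the map $\varphi_\xi-L_\xi$ is periodic. So $\det L_\xi$ equals the sum of the areas of these polygons over the vertices of $\Gamma$, and is positive. Thus $\varphi_\xi$ induces a map $\T\to\R^2/L_\xi(\Z^2)$ of degree one. This map is a branched covering, because it embeds every triangle of the subdivision preserving the orientation. A branched covering of degree one is a homeomorphism.
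\end{proof}

We say that $\xi$ is \emph{adapted to $i$} if $\xi_i=(0,1)$ and all other points lie in the lower half-plane. Then the first coordinates of $\xi_{i+1},\xi_{i+2},\ldots,\xi_{i-1}$ increase.

A zigzag passes through a sequence of $1$-cells of the dual decomposition. We \emph{straighten} its image under $\varphi_\xi$ by joining the midpoints of the images of these $1$-cells by segments. This is a periodic homotopy which avoids all the points $\varphi_\xi(p_g)$.

\begin{lemma}
\label{lemma_graph}
Let $\xi$ be adapted to $i$. Then the straightened zigzags of type $i$ are graphs of functions $f_k\colon\R\to\R$, $k\in\Z$, oriented from left to right. They can be numbered so that $\varphi_\xi(p_g)$ lies above the graph of $f_k$ if $x_i(g)\ge k$, and below it otherwise.
\end{lemma}
\begin{proof}
In a white polygon, the straightened zigzag cuts off the vertex $\xi(w)+\xi_i$ and has it on the left. The segment is parallel to a chord joining two points of the lower half-circle. Such a chord is not vertical, and $\xi_i$ lies above its line. Hence the segment is traversed from left to right. In a black polygon, the vertex $\xi(w)-\xi_i$ which is cut off lies below the line of the segment and is on the right of the zigzag. So the direction is again from left to right. Being periodic, the whole line is the graph of a function on $\R$.

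By Theorem~\ref{thm_dimer}(3), different zigzags of type $i$ do not visit a common $2$-cell. Their graphs are therefore disjoint, and they form a locally finite family invariant under $L_\xi(\Z^2)$. So they are ordered by height like the integers. It remains to note that $x_i$ increases by one when we cross any of them upwards.
\end{proof}

\begin{proposition}
\label{prop_homotopy}
Let $(\Gamma,x)$ and $(\Gamma',x')$ be as in Theorem~\ref{thm_dimer}\textup{(2)}, and let $C\subset\Cl(R)$ be a set of classes occurring in both. For $c\in C$ denote by $p_c,p'_c\in\T$ the dual vertices in the faces of class $c$. Then there is a homeomorphism $h$ of $\T$, acting trivially on homology, such that
\begin{enumerate}
\item $h(p_c)=p'_c$ for all $c\in C$;
\item the zigzags of $h(\Gamma)$ and $\Gamma'$ define the same multiset of free homotopy classes in $\T^\circ=\T\setminus\{p'_c\mid c\in C\}$.
\end{enumerate}
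\end{proposition}
\begin{proof}
Let $\varphi'_\xi$ be the map constructed from $(\Gamma',x')$. It satisfies \eqref{eq_equivariant} with the same $L_\xi$. Hence $(\varphi'_\xi)^{-1}\varphi_\xi$ commutes with $\Z^2$ and descends to a homeomorphism $h_\xi$ of $\T$ acting trivially on homology.

By \eqref{eq_period}, any $a\in A$ whose class belongs to $C$ is the label of a face of $\widetilde\Gamma$ and of a face of $\widetilde\Gamma'$. The two dual vertices are sent to the same point $\xi(a)$. So $h_\xi$ satisfies (1) for every $\xi$. Further, $h_\xi$ depends continuously on $\xi$, and $\Xi$ is path connected. Therefore, for a zigzag $Z$ of $\Gamma$, the homotopy class of $h_\xi(Z)$ in $\T^\circ$ is independent of $\xi$.

Let $h$ be any of the maps $h_\xi$. By the above, when checking (2) for the zigzags of type $i$ we may assume that $\xi$ is adapted to $i$. Let $f_k$ and $f'_k$ be the functions given by Lemma~\ref{lemma_graph} for the two graphs. Translation by $L_\xi(\gamma)$ changes the index $k$ by $\det(e_i,\gamma)$. So for both graphs the zigzags of type $i$ on $\T$ are indexed by $k$ modulo $\ell_i$.

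Consider the graphs of the functions
$$(1-t)f_k+tf'_k,\qquad 0\le t\le1.$$
They are invariant under translation by $L_\xi(e_i/\ell_i)$. If the class of $a$ belongs to $C$, then $\xi(a)$ lies above the graphs of both $f_k$ and $f'_k$ when $a_i\ge k$, and below both otherwise. So none of the intermediate graphs passes through $\xi(a)$. Applying $(\varphi'_\xi)^{-1}$, we get a homotopy in $\T^\circ$ between the $k$-th zigzags of $h(\Gamma)$ and $\Gamma'$.
\end{proof}

\subsection{The main theorem}
\begin{proposition}
\label{prop_frozen}
In the notation of Proposition~\ref{prop_homotopy}, suppose that $C$ is not empty. Then $h(\Gamma)$ is equivalent to $\Gamma'$ on $\T^\circ$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm_surface} we only have to check that a graph in $\T^\circ$ which is reduced on $\T$ is also reduced on $\T^\circ$. The natural map from the universal cover of $\T^\circ$ to $\R^2$ takes zigzags to zigzags. By (R1) and (R2) on $\T$, a zigzag upstairs is not closed and its edges have pairwise different images. Two different zigzags with a common edge pass it in opposite directions, so their images are different by (R2). Now (R3) on $\T^\circ$ follows from (R3) on $\T$.
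\end{proof}

\begin{theorem}
\label{thm_main}
Let $R$ be the toric singularity of a lattice polygon $P$, and let $M,M'$ be splitting NCCR modules. Then there are splitting NCCR modules
$$M=M_0,\ M_1,\ \ldots,\ M_n=M'$$
such that each $M_j$ with $j\ge1$ is a mutation of $M_{j-1}$, and each $M_j$ contains all common indecomposable summands of $M$ and $M'$.
\end{theorem}
\begin{proof}
Write $M=M(\Gamma,x)$ and $M'=M(\Gamma',x')$ as in Theorem~\ref{thm_dimer}(2). Let $C$ be the set of classes of the common summands.

First suppose that $C\ne\varnothing$. The homeomorphism $h$ preserves the orientation and the types of zigzags. So $h(\Gamma)$, with the labelling transported from $\Gamma$, also defines $M$. By Proposition~\ref{prop_frozen}, it can be transformed into $\Gamma'$ by moves and isotopies which avoid the points $p'_c$. By Lemma~\ref{lemma_move} we get a sequence of mutations of splitting modules.

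A face containing $p'_c$ is never the square of a move (M1), so it has class $c$ all the time. Thus every module in the sequence contains the common summands. The resulting labelling of $\Gamma'$ gives the same class as $x'$ to at least one face, and hence to all faces. So the last module is $M'$.

Now suppose that $C=\varnothing$. For $c\in\Cl(R)$ let $\mathcal N_c$ be the set of splitting NCCR modules having a summand of class $c$. We have proved that $\mathcal N_c$ is connected by mutations. Twisting $M$, we find a module $N\in\mathcal N_0$. If $d$ is the class of a summand of $N$, then the twist of $N$ by $c$ belongs to $\mathcal N_c\cap\mathcal N_{c+d}$. These classes $d$ generate $\Cl(R)$ by Lemma~\ref{lemma_generate}. Therefore the union of all $\mathcal N_c$ is connected.
\end{proof}

Both parts of Problem~\ref{problem} follow, the second one because $R$ is then a common summand.

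\section{An application to dimer quivers}
\label{sec_quivers}

Let $\Gamma$ be a consistent graph. Its quiver $Q(\Gamma)$ has a vertex for each face. Across every edge whose ends have different colours we draw an arrow with the white end on its left. Then we cancel pairs of opposite arrows.

Recall that the \emph{lattice width} of $P$ is the least length of the image of $P$ under a non-zero integral linear function. It is at least two whenever $P$ has an interior lattice point.

\begin{lemma}
\label{lemma_noloop}
If $P$ has lattice width at least two, then no edge of $\Gamma$ has the same face on both sides.
\end{lemma}
\begin{proof}
The two zigzags passing an edge of $\widetilde\Gamma$ have different types $i\ne j$. Indeed, if both had type $i$, they would later both pass the translate of this edge by $e_i/\ell_i$, contrary to (R2) or (R3). Suppose that the two adjacent faces differ by a translation $\gamma$. Then $\lambda(\gamma)=\pm(\eps_i-\eps_j)$ by \eqref{eq_period}. This says that $\det(-,\gamma)$ maps $P$ onto a segment of length one.
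\end{proof}

\begin{proposition}
\label{prop_quiver}
Let $P$ have lattice width at least two. Let $(\Gamma,x)$ and $(\Gamma',x')$ be labelled consistent dimer models with polygon $P$ and without vertices of degree two. Let $C$ be a non-empty set of classes occurring in both. Then the quivers obtained from $Q(\Gamma)$ and $Q(\Gamma')$ by deleting the vertices with classes in $C$ are related by Fomin--Zelevinsky mutations.

In particular, the mutation class of $Q(\Gamma)$ with one vertex deleted depends neither on $\Gamma$ nor on the vertex.
\end{proposition}
\begin{proof}
Moves (M2) and (M3) do not change the quiver. Consider a move (M1) at a square $g$. Number the neighbouring faces $g_1,\ldots,g_4$ cyclically, so that the arrows go from $g_1,g_3$ to $g$ and from $g$ to $g_2,g_4$. The move reverses these four arrows and adds an arrow from each of $g_1,g_3$ to each of $g_2,g_4$, up to cancellation.

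Consecutive faces $g_j,g_{j+1}$ are separated by an edge. So by Lemma~\ref{lemma_noloop} the sets $\{g\}$, $\{g_1,g_3\}$ and $\{g_2,g_4\}$ are disjoint, and the above operation is the quiver mutation at $g$. By Proposition~\ref{prop_frozen} we can thus pass from $Q(\Gamma)$ to $Q(\Gamma')$ by mutations at vertices outside $C$. Such mutations commute with deleting $C$.

For the last claim, choose the labellings so that both deleted vertices have class~$0$.
\end{proof}

Contracting the vertices of degree two in a dimer model does not change $Q(\Gamma)$, so Theorem~\ref{intro3} follows.

\section{A splitting resolution with no splitting mutations}
\label{sec_cubic}

Here we show that the assumption that $R$ is toric cannot be dropped from Theorem~\ref{thm_main}. Let $S$ be a smooth cubic surface, presented as a blow-up of the plane, with the standard basis $L,E_1,\ldots,E_6$ of its Picard group. Let $R$ be the completed cone over $S$. Denote by $D_1,\ldots,D_9$ the divisors
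\begin{gather*}
E_4,\ E_5,\ E_6;\qquad L-E_1,\ L-E_2,\ L-E_3;\\
L,\ \ 2L-E_1-E_2-E_3,\ \ -K_S.
\end{gather*}
Let $M_j$ be the completion of $\bigoplus_m H^0(S,\cO_S(D_j-mK_S))$, and put $M=\bigoplus_jM_j$.

\begin{proposition}
The module $M$ is a splitting NCCR module with summand $R$, and it is not the only one. No mutation of $M$ is splitting.
\end{proposition}
\begin{proof}
Put $D_{10}=D_1-K_S$ and $A_j=D_{j+1}-D_j$. One checks that $A_j\cdot A_k$ equals $1$ for cyclically adjacent indices and $0$ for all other $j\ne k$, and that $A_j^2\in\{-1,-2\}$. On a del Pezzo surface these conditions imply that the nine bundles $\cO_S(D_j)$ form a full strong exceptional collection, see \cite[Sections 3.2 and 5]{EXZ}. It is a three-block collection in the sense of \cite{KN}.

The three blocks have anticanonical degrees $1$, $2$ and $3$. So for $m\ge1$ the divisor $D_k-D_j-mK_S$ has positive degree on a smooth anticanonical curve. Restricting to this curve and using induction on $m$, we see that its higher cohomology vanishes for all $m\ge0$. By \cite[Section 7]{VdB}, this implies that $M$ is an NCCR module. We have $M_9=R$. Exchanging the indices $1,2,3$ with $4,5,6$ gives another such module. It is not isomorphic to $M$, since $E_1$ is not congruent to any $D_j$ modulo $K_S$.

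Grade the maps between the modules $M_j$ by the anticanonical degree of the corresponding divisors. All degrees are non-negative, and the non-zero maps of degree zero are isomorphisms. For each $k$ and each of the three indices $j$ in the cyclically preceding block, $D_k-D_j$ is congruent modulo $K_S$ to a line. This gives a map $M_j\to M_k$ of degree one.

This map factors through the right $\add(M/M_k)$-approximation $N_0\to M_k$, whose components have no terms of degree zero. Hence $M_j$ is a summand of $N_0$. So $N_0$ has rank at least three, and the kernel of $N_0\to M_k$ has rank at least two. A mutation does not change the number of indecomposable summands, being a derived equivalence \cite{IW}. Thus this kernel is indecomposable, and the mutation is not splitting.
\end{proof}

By \cite{NV}, the two modules above are connected by mutations if summands of higher rank are allowed.

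\begin{thebibliography}{FWZ}

\bibitem[Bo1]{Bo1} R.\,Bocklandt, \emph{Generating toric noncommutative crepant resolutions}, J. Algebra 364 (2012).

\bibitem[Bo2]{Bo2} R.\,Bocklandt, \emph{Calabi--Yau algebras and weighted quiver polyhedra}, Math. Z. 273 (2013).

\bibitem[Bou]{Bou} P.\,Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem[Br]{Br} N.\,Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[CL]{CL} M.\,Cohen, M.\,Lustig, \emph{Paths of geodesics and geometric intersection numbers I}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111 (1987).

\bibitem[EXZ]{EXZ} A.\,Elagin, J.\,Xu, S.\,Zhang, \emph{On cyclic strong exceptional collections of line bundles on surfaces}, Eur. J. Math. 7 (2021).

\bibitem[FWZ]{FWZ} S.\,Fomin, L.\,Williams, A.\,Zelevinsky, \emph{Introduction to cluster algebras. Chapter 7}, arXiv:2106.02160.

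\bibitem[GG]{GG} P.\,Galashin, T.\,George, \emph{Move-reduced graphs on a torus}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[GI]{GI} T.\,George, G.\,Inchiostro, \emph{The cluster modular group of the dimer model}, Ann. Inst. Henri Poincar\'e D 11 (2024).

\bibitem[Go]{Go} A.\,Goncharov, \emph{Ideal webs, moduli spaces of local systems, and 3d Calabi--Yau categories}, in: Algebra, geometry, and physics in the 21st century, Progr. Math. 324 (2017).

\bibitem[GK]{GK} A.\,Goncharov, R.\,Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[Gu]{Gu} D.\,Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, J. High Energy Phys. (2008), no.~10, 014.

\bibitem[IU1]{IU1} A.\,Ishii, K.\,Ueda, \emph{A note on consistency conditions on dimer models}, RIMS K\^oky\^uroku Bessatsu B24 (2011).

\bibitem[IU2]{IU2} A.\,Ishii, K.\,Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015).

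\bibitem[IR]{IR} O.\,Iyama, I.\,Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008).

\bibitem[IW]{IW} O.\,Iyama, M.\,Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014).

\bibitem[KN]{KN} B.\,Karpov, D.\,Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998).

\bibitem[Na]{Na} Y.\,Nakajima, \emph{Mutations of splitting maximal modifying modules: the case of reflexive polygons}, Int. Math. Res. Not. (2019).

\bibitem[NV]{NV} A.\,Nordskova, M.\,Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[OPS]{OPS} S.\,Oh, A.\,Postnikov, D.\,Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem[OS]{OS} S.\,Oh, D.\,Speyer, \emph{Links in the complex of weakly separated collections}, J. Comb. 8 (2017).

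\bibitem[Po]{Po} A.\,Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Th]{Th} D.\,Thurston, \emph{From dominoes to hexagons}, arXiv:math/0405482.

\bibitem[To]{To} R.\,Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, preprint (2025).

\bibitem[VdB]{VdB} M.\,Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer (2004).

\end{thebibliography}

\end{document}
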